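\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\size}[1]{\left\vert #1\right\vert}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cl}{\mathrm{cl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{claim}{Claim}

\begin{document}

\title{The Meyniel bound fails for directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meyniel conjectured that $O(\sqrt n)$ cops can always capture a robber on a connected $n$-vertex graph. Baird and Bonato (\cite{BB12}, 2012) asked whether the same holds on strongly connected directed graphs. We show that it does not. For every constant $K$ and all sufficiently large $n$, we construct a strongly connected $n$-vertex digraph with cop number at least $K^{\log^* n}\sqrt n$.

The construction combines two gadgets. The first uses one-way paths of unequal lengths to make the robber unusually hard to intercept, but it needs many vertices. The second pays for these vertices by exploiting the fact that cops cannot be split into fractions.
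\end{abstract}

\maketitle

\section{Introduction}

{\em Cops and Robbers} is a pursuit game in which $k$ cops and one robber stand on vertices of a graph or digraph $G$, in full view of each other. The cops pick their starting vertices, the robber picks his, and then the two sides alternate, cops first. Each member of the side to move either stays put or follows an edge, respecting its direction if $G$ is directed. The cops win if one of them ever shares a vertex with the robber. The {\em cop number} $c(G)$ is the least $k$ for which they can force a win. The game is due to Quilliot~\cite{Qui78} and to Nowakowski and Winkler~\cite{NW83}, and the cop number to Aigner and Fromme~\cite{AF84}; see~\cite{BN11} for background.

The central problem in the area is to find how large the cop number can be. Meyniel conjectured (see~\cite{Fra87}) that $c(G)=O(\sqrt n)$ for connected $n$-vertex graphs, an order attained by incidence graphs of projective planes. For many years the best upper bound was $n/2^{(1-o(1))\sqrt{\log_2 n}}$ \cite{FKL12,LP12,SS11}. Erde~\cite{Erd26} recently improved this to $O(n^{3/4}\log n)$, and reports that Geneson obtained essentially the same bound independently.

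For digraphs one assumes strong connectivity, since every vertex with no in-neighbor needs a cop of its own. Frieze, Krivelevich, and Loh~\cite{FKL12} proved that $O(n(\log\log n)^2/\log n)$ cops suffice, and Baird and Bonato~\cite[Section 2.3]{BB12} asked whether $O(\sqrt n)$ do. Loh and Oh~\cite{LO17} confirmed this for planar digraphs, and Bradshaw, Hosseini, and Turcotte~\cite{BHT21} for abelian Cayley digraphs. The latter authors also gave examples with cop number $(1-o(1))\sqrt n$, which is the best earlier lower bound that we know of. Kinnersley~\cite{Kin18} showed that the directed game can be simulated by the undirected one, and used digraphs that drive the players around cyclic tracks to force long games.

In this paper, we answer the question of Baird and Bonato in the negative. Our main result, Theorem~\ref{thm:main}, shows that the maximum cop number of a strongly connected $n$-vertex digraph is $\omega(\sqrt n)$. The undirected conjecture remains open.

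Section~\ref{sec:prelim} sets up our tools and outlines the argument. Section~\ref{sec:funnel} builds the main gadget. In Section~\ref{sec:construction} we assemble the digraph, and in Section~\ref{sec:main} we bound its cop number. Section~\ref{sec:undirected} comments on undirected graphs.

We write $[n]=\{1,\dots,n\}$, and $\log^* n$ is the number of times that $\log_2$ must be applied to $n$ to reach a value at most $1$. The letter $C$ denotes an absolute constant, whose value may change from one occurrence to the next. It never depends on any parameter of the construction.

\section{Preliminaries and Overview}\label{sec:prelim}

Our goal is the following.

\begin{mainthm}
For every constant $K$ and all sufficiently large $n$, there is a strongly connected $n$-vertex digraph with cop number at least $K^{\log^* n}\sqrt n$.
\end{mainthm}

If the cops can win, then they have a deterministic winning strategy. We therefore always fix a deterministic cop strategy and look for a walk that defeats it. Usually we choose the walk at random.

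A {\em track} is a digraph whose vertices are partitioned into a sequence of layers, so that every edge goes from one layer to the next and every vertex outside the last layer has an out-neighbor. In the {\em lockstep game} on a track, all players start in the first layer. In each step the robber moves to the next layer, and then every cop does. A cop {\em meets} the robber if the two use the same vertex of some layer; play continues regardless.

Our vertices are tuples, and we call their coordinates {\em registers}. A register not mentioned in the description of a step is copied unchanged. A cop $y$ {\em matches} a register $x$ if it has the same value for her as for the robber. We let $[x]_y$ be $1$ in this case and $0$ otherwise.

For $q$ a power of $2$, a register of {\em order} $q$ takes values in $\FF_q^2$. Given a set of at most $q^d$ {\em keys}, assign to the keys $\kappa$ distinct polynomials $g_\kappa$ over $\FF_q$ of degree less than $d$. In a {\em keyed step}, a player's current vertex determines a key $\kappa$. The player chooses $s\in\FF_q$, and the register becomes $(s,g_\kappa(s))$. Since two distinct such polynomials agree in fewer than $d$ places, we have the following variant of the usual projective plane argument.

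\begin{lemma}\label{lem:key}
Suppose that in a keyed step the robber chooses $s$ uniformly from a set of size at least $\rho q$. If a cop has a different key, then the probability that his new value is available to her is at most $(d-1)/(\rho q)$. \qed
\end{lemma}

We will also need to produce a label from a small set that a cop is unlikely to match, even though the set of keys is enormous. One keyed step cannot do this, so we shrink the keys gradually.

\begin{lemma}\label{lem:ladder}
Let $M\ge 2^{10}$ be a power of $4$, let $q\ge 2M$ be a power of $2$, and let $\size{\mathcal K}\le q^4$. There is a track with first layer $\mathcal K$ and at most $C^{\log^* q}M^4q^2$ other vertices, and a labelling of its last layer by $[M]$, with the following property. If the robber walks uniformly at random and a cop starts on a different vertex, then she meets him with probability at most $1/q$, and she ends with his label with probability at most $7/\sqrt M$.
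\end{lemma}

\begin{proof}
Put $b_i=2^iM$, $t_1=b_1$, and $t_{i+1}=\min\{q,2^{t_i/16}\}$. Let $H$ be the least index with $t_H=q$. Until this cap is reached we have $t_{i+1}/256\ge 2^{t_i/256}$. Hence $H\le\log^*q+1$, and $t_i\ge b_i$ for $i<H$. Define sets of {\em tags} by
\[
R_0=\FF_{\sqrt M}^2,\qquad R_i=[b_it_i]\times[b_i]\quad(1\le i\le H),\qquad R_{H+1}=\mathcal K.
\]
For $1\le i<H$ we have $\size{R_{i+1}}\le 4t_i^2\,2^{t_i/16}\le e^{t_i/6}$, and also $\size{R_{H+1}}\le q^4\le e^{t_H/6}$.

For $1\le i\le H$, two random functions from $[b_it_i]$ to $[b_i]$ agree in more than $2t_i$ places with probability at most $e^{-t_i/3}$, by the Chernoff bound. So we can assign to each $r\in R_{i+1}$ the graph $O(r)\subseteq R_i$ of such a function, in such a way that any two of these graphs share at most a $2/b_i$ fraction of their elements. Since $\size{R_1}=8M^3\le(\sqrt M)^7$, we can also assign to the elements $r\in R_1$ the graphs $O(r)\subseteq R_0$ of distinct polynomials of degree at most $6$.

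Let $q'=b_H^2q$, and for $0\le i\le H$ fix a map $\pi_i:\FF_{q'}\to R_i$ with fibers of equal size. Each layer after the first consists of the values of one register of order $q'$. A vertex of the first layer is its own tag. The steps are indexed by $i=H,H-1,\dots,0$. Step $i$ is keyed by the current vertex, with $d=4$. A player with tag $r$ must choose $s$ with $\pi_i(s)\in O(r)$, and her new tag is $\pi_i(s)$. The label is the final tag.

The robber's new tag is uniform in $O(r)$. So the probability that the cop ever acquires his tag is at most $\sum_i 2/b_i+6/\sqrt M\le 7/\sqrt M$. By Lemma~\ref{lem:key}, she meets him with probability at most $3(\sqrt M+\sum_{i\le H} b_i)/q'\le 1/q$. There are $(H+1)16^HM^4q^2$ vertices outside the first layer.
\end{proof}

We call this track a {\em ladder}.

We can now describe the plan. Say informally that a register {\em costs} $X$ if the robber can arrange that only about a $1/X$ fraction of the cops match it. A capture requires matching every register, so the number of cops needed is roughly the product of the costs. Keyed steps make a register with $m$ values cost about $\sqrt m$, which gives only the familiar $\sqrt n$.

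In Section~\ref{sec:construction} we produce a register with $u^9$ values that costs about $u^5$, a gain of $\sqrt u$. The robber selects its value by choosing when to leave a long directed path. Unfortunately, this requires attaching a tree of size about $u^4$ to every vertex of some layer, which more than cancels the gain.

We therefore make that layer small. In Section~\ref{sec:funnel} we build a {\em funnel}, which reduces the size of a layer by a large constant factor $B$ while reducing the cost by only an absolute constant factor. Using $J$ funnels, where $B^J\approx u^4$, we make room for the trees. The net gain is $B^{J/8}/C^J$. A funnel works only against a bounded number of cops, so the sizes of the $J$ funnels must form a tower. This is the source of $\log^* n$.

\section{Narrowing a Track}\label{sec:funnel}

The funnel rests on a lemma about families of sets. Let $\nu_p$ be the distribution of a random subset of $[N]$ that contains each element independently with probability $p$. Given a partition of $[N]$ into $T$ equal parts, call a set {\em sparse} if it contains at most a $3p$ fraction of each part.

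\begin{lemma}\label{lem:select}
Fix $p\in(0,1/4]$ and $T\ge1$. There is a constant $c_0=c_0(p,T)$ such that the following holds whenever $\mu\ge1$ is an integer and $N\ge e^{c_0\mu}$ is a multiple of $T$. For every family $\mathcal A$ with $\nu_p(\mathcal A)\ge1/2$, there is a sparse set $S$ with this property: for every nonnegative weighting $\omega$ of $[N]$ supported on at most $\mu$ elements, some $v\in\mathcal A$ satisfies $v\subseteq S$ and $\omega(v)\le 4p\,\omega([N])$.
\end{lemma}

The proof uses hypercontractivity in the manner of Friedgut's junta theorem~\cite{Fri98}. We need the following case of the General Hypercontractivity Theorem \cite[Chapter 10]{ODo14}. Let $\psi_1,\dots,\psi_N$ be independent two-valued random variables with mean $0$ and variance $1$, each taking both values with probability at least $\delta$, and write $\psi_U=\prod_{i\in U}\psi_i$. If $r>2$ and $0\le\varrho\le (r-1)^{-1/2}\delta^{1/2-1/r}$, then for all real coefficients $a_U$,
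\begin{equation}\label{eq:hyper}
\Big\|\sum_U \varrho^{\size U}a_U\psi_U\Big\|_r^2\le\sum_U a_U^2 .
\end{equation}
For fixed $\delta>0$ and $\varrho<1$, the condition holds for some $r>2$.

\begin{proof}[Proof of Lemma~\ref{lem:select}]
Expand the indicator of $\mathcal A$ as $\sum_U a_U\chi_U$, where $\chi_i(v)=(\mathbf 1_{i\in v}-p)/\sqrt{p(1-p)}$ and $\chi_U=\prod_{i\in U}\chi_i$. Then $\sum_Ua_U^2\le1$ and $a_\emptyset\ge1/2$. Put
\[
\rho=\sqrt{\frac{1-2p}{2-2p}}<\frac34,\qquad e_I=\sum_{U\supseteq I}a_U^2\,\rho^{\size{U\setminus I}}.
\]
Since $\binom jt\rho^{j-t}(1-\rho)^t\le1$, we have $\sum_{\size I=t}e_I\le4^t$, and so $\sum_{\size I\le\mu}e_I\le4^{\mu+1}$.

Choose $r>2$ so that \eqref{eq:hyper} holds with $\delta=2p$ and $\varrho=\sqrt\rho$. Let $\gamma=(\sqrt p/2)^\mu/12$, and define $\eta$ by $\gamma^{-r}\eta^{r/2-1}4^{\mu+1}=1/10$. Let $X$ be the union of all $I$ with $\size I\le\mu$ and $e_I>\eta$. Then $\size X\le\mu4^{\mu+1}/\eta$, which is at most $pN/(2T)$ when $c_0$ is large.

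Draw $S_0$ from $\nu_{2p}$, and put $\psi_i=(\mathbf 1_{i\in S_0}-2p)/\sqrt{2p(1-2p)}$. For $I$ disjoint from $X$, let
\[
g_I=\sum_{U\supseteq I,\ U\cap X=\emptyset}a_U\,\rho^{\size{U\setminus I}}\psi_{U\setminus I}.
\]
By \eqref{eq:hyper}, $\Pr(\size{g_I}>\gamma)\le\gamma^{-r}e_I^{r/2}$. Hence, with probability at least $9/10$, we have $\size{g_I}\le\gamma$ for every nonempty $I$ of size at most $\mu$ that is disjoint from $X$.

Consider the product measure that includes each element of $X$ with probability $p$, each element of $S_0\setminus X$ with probability $1/2$, and no other element. Under it, $\chi_i$ has mean $0$ for $i\in X$ and mean $\rho\psi_i$ otherwise. So $g_\emptyset$ is the measure it gives to $\mathcal A$. In particular $0\le g_\emptyset\le1$, and as $\EE g_\emptyset\ge1/2$, we have $g_\emptyset\ge1/3$ with probability at least $1/4$. Finally, by Chebyshev's inequality, $S_0\cup X$ is sparse with probability at least $9/10$. Fix $S_0$ with all three properties, and let $S=S_0\cup X$.

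Given $\omega$, let $I$ be the part of its support outside $X$. Modify the product measure by excluding the elements of $I$, and call the result $\nu$. For $i\in I$, this changes the mean of $\chi_i$ by some $\delta_i$ with $\size{\delta_i}\le1/\sqrt p$. Therefore
\[
\nu(\mathcal A)=\sum_{I'\subseteq I}g_{I'}\prod_{i\in I'}\delta_i\ge\frac13-2^\mu p^{-\mu/2}\gamma=\frac14.
\]
The measure $\nu$ is supported on subsets of $S$, and $\EE_\nu\,\omega(v)\le p\,\omega([N])$. Conditioning on $\mathcal A$ gives the desired $v$.
\end{proof}

We now state the properties of the funnel. It has to respect two systems of weights at once. The first will control captures, and the second will control the cops' prospects later in the game.

\begin{lemma}\label{lem:funnel}
Let $B\ge2^{10}$ be a power of $4$. There is a constant $F=F(B)$ such that the following holds for every sufficiently large integer $\mu$. There are a power $m$ of $4$, with $m\ge\mu$ and $\log^*m\le\log^*\mu+4$, and a track with at most $FC^{\log^*m}m$ vertices, whose first layer consists of the pairs $(x,\ell)\in[m]\times[B]$ and whose last layer is $[m]$, with this property.

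Give each cop $y$ weights $w_y,w_y'\ge0$, where $w_y>0$ for at most $\mu\sqrt m$ cops. Then the robber has a walk for which the set $Y$ of cops who meet him satisfies
\[
\sum_{y\in Y}w_y\le C\sum_yw_y\frac{(1+\sqrt m\,[x]_y)(1+\sqrt B\,[\ell]_y)}{\sqrt{Bm}},
\qquad
\sum_{y\in Y}w'_y\le F\sum_yw'_y\frac{1+\sqrt m\,[x]_y}{\sqrt m}.
\]
Here the brackets refer to the first layer.
\end{lemma}

We call $\ell$ the {\em level}. The point is that the level is forgotten, yet a cop who starts with the wrong level still pays a factor of $\sqrt B$. Players of different levels will be made to fix their registers in different orders. A cop of lower level than the robber has to guess slightly more than half of his final position. A cop of higher level has to guess less, but she must also commit to an element of $[N]$, and the robber avoids most such cops by Lemma~\ref{lem:select}.

\begin{proof}
Throughout, $o(1)$ refers to $\mu\to\infty$ with $B$ fixed.

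\smallskip\noindent{\bf Parameters.} Put $\lambda=4B$, $D=B\lambda^B$, and $p=1/D$. Let $F_0=(400BD)^{7B}$, and let $M$ be the least power of $4$ with $M\ge F_0^2$. A {\em type} is a pair consisting of a level in $[B]$ and a {\em mode} in $[M]$. Fix a linear order on the types.

Apply Lemma~\ref{lem:select} with $T=BM$ and with $\mu^2$ in place of $\mu$. Let $N$ be the least admissible power of $2$, and index the parts of $[N]$ by the types. Let $Q=2^{N2^{N+3}}$. We can fix functions on $\FF_Q$ such that, for uniformly random $s$:
\begin{itemize}
\item the set $v(s)$ has distribution $\nu_p$;
\item for each type $\tau$, the element $i_\tau(s)$ is uniform in part $\tau$;
\item the {\em class} $\cl(s)$ is uniform in $[2^{N+3}]$;
\item the sets $R_j(s)$, for $j\in[2^{N+3}]$, are independent uniform subsets of $[N]$.
\end{itemize}
Let $S_j(s)=R_j(s)$ if this set is sparse, and $S_j(s)=\emptyset$ otherwise.

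For each $z\in[B]$ we use seven registers: $A_z,A_z',V_z,Z_z$ of order $Q$, $P_z$ of order $Q^2/D$, and $U_z,U_z'$ of order $Q^2/\sqrt{D\lambda}$. Let $m$ be the number of joint values of these $7B$ registers. With $\alpha=Q^{-2}$ and $\beta=D/Q^4$, we have
\begin{equation}\label{eq:m}
1/\sqrt m=(\alpha\cdot\lambda\beta^2)^B.
\end{equation}
Since $Q\le m\le Q^{20B}$, the stated bounds on $m$ hold.

\smallskip\noindent{\bf Operations.} Regard the types as distinct elements of each field. When a player of type $\tau$ makes a {\em move} on a register with value $(a,b)$, she chooses $s$ and the register becomes $(s,\tau s^2+as+b)$. This is a keyed step with $d=3$, whose key is the type together with the old value.

To {\em stir} a register is to make six moves on it. For a register of order $q$, the transition matrix of a uniformly random move is, up to a permutation, $1/q$ times the incidence matrix of non-vertical lines and points in $\FF_q^2$. It is doubly stochastic, and its other singular values are $q^{-1/2}$ and $0$. So after random stirring every value has probability at most $(1+1/q)/q^2$, and this remains true after further random moves.

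A set of types runs a {\em relay} on registers $(X,X')$ as follows. The types stir $X$ one after another in increasing order, and then stir $X'$ one after another in decreasing order.

A set of types runs the {\em restricted relay} for $z$ as follows. First they all make one move on $Z_z$. If a player of type $\tau$ chooses $s$ in this move, we call $i_\tau(s)$ her {\em index}; it can be read from $Z_z$. Next, one after another in increasing order, each type stirs $V_z$ and then $Z_z$. In the last move on $V_z$, the player must choose an $s$ such that $v(s)$ is sparse and contains her index. Finally the types stir $P_z$ one after another in decreasing order.

The restriction permits a $(1-o(1))p$ fraction of the choices. So if the robber plays at random, each value of $V_z$ has probability at most $(1+o(1))D/Q^2$, and any given element other than his index lies in his set $v(s)$ with probability at most $(1+o(1))p$.

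\smallskip\noindent{\bf The track.} All types follow one common schedule. While some types act, the others advance through the same layers with their registers unchanged.
\begin{enumerate}
\item Run a ladder on the first layer, with $q=\sqrt m$, carrying the level along. The label becomes the player's mode. Then create all $7B$ registers by simultaneous steps keyed by the last ladder vertex, for which $d=40B$ suffices. From now on a vertex records the type and these registers.
\item For each $z\in[B]$, do the following in order. The types of level other than $z$ run a relay on $(A_z,A_z')$. Three relays are run on $(U_z,U_z')$: first by the types of level greater than $z$, then by those of level $z$, then by those of level less than $z$. The types of level less than $z$ run the restricted relay for $z$.
\item For $z=1,\dots,B$ in turn:
\begin{enumerate}
\item The types of level $z$ simultaneously stir $A_z$, $A_z'$, $V_z$, and $P_z$.
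\item They make one move on $Z_z$. We call the element $r$ chosen here the {\em route}.
\item The types of level greater than $z$ begin the restricted relay for $z$ by choosing their indices.
\item The types of level $z$ make simultaneous moves on $A_z$ and $V_z$, choosing $s_A$ and $s_V$ subject to $v(s_V)\subseteq S_{\cl(s_A)}(r)$. At the same time $Z_z$ takes a step keyed by the type and the previous values of $A_z,V_z,Z_z$, with $d=7$. They then stir $Z_z$.
\item The types of level greater than $z$ complete the restricted relay for $z$.
\end{enumerate}
\item Forget the type.
\end{enumerate}
A legal choice always exists in (3d), since $v(s_V)$ may be empty. The number of layers after the ladder depends only on $B$, and each has at most $BMm$ vertices. This gives the bound on the size of the track.

\smallskip\noindent{\bf The opening.} Let the robber have level $\ell$. He walks uniformly at random until the end of (3a) for $z=\ell$; call this the {\em opening}. Afterwards he changes only $A_\ell$, $V_\ell$, and $Z_\ell$. Put
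\[
\varphi_y=\frac{(1+\sqrt m\,[x]_y)(1+\sqrt B\,[\ell]_y)}{\sqrt{Bm}},\qquad
\varphi'_y=\lambda^B\,\frac{1+\sqrt m\,[x]_y}{\sqrt m}.
\]

At the end of the opening, call a cop {\em live} if she has not met him and can still finish with his values in all registers other than $A_\ell,V_\ell,Z_\ell$. Every pair $(s_A,s_V)\in\FF_Q^2$, legal or not, now determines final values of $A_\ell$ and $V_\ell$ for the robber. For a live cop $y$, define
\[
\theta_y(s_A,s_V)=\begin{cases}
2/Q^2&\text{if her level is less than $\ell$ and she has both values,}\\
20/Q&\text{if her level is $\ell$ and she can reach each value by one move,}\\
1&\text{if her level is greater than $\ell$ and she has this value of $A_\ell$.}
\end{cases}
\]
In all other cases put $\theta_y(s_A,s_V)=0$.

Suppose that the robber chooses $(s_A,s_V)$ in (3d), and makes his choices for $Z_\ell$ there at random. Then a cop $y$ who has not met him by the time he has chosen his route meets him with probability at most $\theta_y(s_A,s_V)$. Indeed, a cop of lower level has already fixed all her registers, and a cop of higher level has fixed $A_\ell$. A live cop of level $\ell$ who has not met him has a different key for $Z_\ell$ in (3d), so she matches $Z_\ell$ at some point from then on with probability at most $(6+6\cdot2)/Q$.

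Let $\bar\theta_y$ be the average of $\theta_y$ over $\FF_Q^2$.

\begin{claim}
If the level of $y$ is at most $\ell$, then $\EE\bar\theta_y\le C\varphi_y$. Otherwise $\EE\bar\theta_y\le C\lambda^B/\sqrt m$. Moreover, if the route is chosen uniformly, then $y$ meets the robber by the end of that step with probability at most $C\varphi_y$.
\end{claim}

A cop who starts on the robber's vertex has $\varphi_y\ge1$, so assume that $y$ starts elsewhere. To compute $\EE\bar\theta_y$, imagine that the robber follows the opening with unrestricted random moves on $A_\ell$ and $V_\ell$.

First consider the outcomes in which $y$ has his type. She meets him in the ladder with probability at most $1/\sqrt m$, and obtains his mode with probability at most $7/\sqrt M$. Suppose that she obtains it without meeting him. To meet him later, she must match each of the $7B$ registers after some step in which their keys for that register differ. Up to the choice of route, each register is changed at most $10$ times. For a register of order $q$, each such match has conditional probability at most $40BD/q$. A union bound gives $F_0/\sqrt m$. The same count applies to $\bar\theta_y$, with $20/Q$ replacing the factor for $Z_\ell$. As $\sqrt M\ge F_0$, these outcomes contribute at most $C/\sqrt m$ to both quantities.

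Now condition on an outcome of (1) in which $y$ has a different type, of level $\ell'$. She cannot meet him before the last layer. Say that she {\em pays} for a register of order $q$ if she fixes it before he stirs it; this contributes a factor $(1+o(1))/q^2$ to $\EE\bar\theta_y$. A register on which their last moves are simultaneous contributes at most $2/q$. The factors below are conditional probabilities for disjoint sets of the robber's choices, so they multiply. We omit the factors $1+o(1)$.

Consider $(A_z,A_z')$. If $z\notin\{\ell,\ell'\}$, then they run the same relay and she pays for one register, giving $\alpha$. If $z=\ell\ne\ell'$, she pays for both, giving $\alpha^2$. If $z=\ell'\ne\ell$, we use the bound $1$. If $z=\ell=\ell'$, we get $4\alpha$. In every case the product over $z$ is at most $4\alpha^B$.

For the other five registers with subscript $z$, say that a player is {\em below}, {\em at}, or {\em above} $z$ according to her level. There are four cases.

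\begin{itemize}
\item {\em Both are below $z$, or both are above $z$.} She pays for one of $U_z,U_z'$, giving $\lambda\beta$. If her type precedes his, then she fixes $V_z$ and $Z_z$ first, giving $(D/Q^2)(1/Q^2)=\beta$. Otherwise she pays for $P_z$. In that case her index, which is already chosen and lies in a different part from his, must also belong to his set $v(s)$. This gives $p\cdot D^2/Q^4=\beta$. The total is $\lambda\beta^2$.

\item {\em Both are at $z$.} She pays for one of $U_z,U_z'$. The registers $V_z$, $Z_z$, $P_z$ contribute $2/Q$, $20/Q$, $2D/Q^2$. The total is $80\lambda\beta^2$.

\item {\em $\ell\le z\le\ell'$ and $\ell<\ell'$.} She pays for both $U_z$ and $U_z'$, giving $\lambda\cdot\lambda\beta^2$.

\item {\em $\ell'\le z\le\ell$ and $\ell'<\ell$.} She fixes $V_z$, $Z_z$, and $P_z$ before he stirs them. If $z=\ell$, this gives $2\beta^2$, using the factor $2/Q^2$ in $\theta_y$. If $z<\ell$, then his index must lie in a sparse set that is determined before he chooses it. When she is below $z$, this is her own set $v(s)$. When she is at $z$, it is $S_j(r)$, where $r$ is her route and $j$ is the class of the first coordinate of his value of $A_z$, which she must match. So we get $3p\cdot(D/Q^2)(1/Q^2)(D^2/Q^4)=3\beta^2$. Either way the total is at most $\lambda\beta^2/B$.
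\end{itemize}
By \eqref{eq:m}, the product is at most $C/\sqrt m$ if $\ell'=\ell$, at most $C/(B\sqrt m)$ if $\ell'<\ell$, and at most $C\lambda^B/\sqrt m$ if $\ell'>\ell$. This proves the claim.

\smallskip\noindent{\bf The rest of the walk.} Rescale so that $\sum w_y\varphi_y$ and $\sum w'_y\varphi'_y$ each equal $1$, unless the corresponding weights all vanish. It suffices to find a walk with $\sum_{y\in Y}(w_y+w'_y)\le C$, since we may then take $F\ge C\lambda^B$.

Call a cop {\em marked} if her level exceeds $\ell$ and $w_y>0$. For a marked cop, $\theta_y$ depends only on $s_A$ and is $0$ or $1$. Put
\begin{gather*}
h(s_A,s_V)=\sum_{y\text{ unmarked}}w_y\theta_y+\sum_yw'_y\theta_y,\\
h_1(s_A)=\sum_{y\text{ marked}}w_y\theta_y,\qquad
h_2(s_A)=\sum_{y\text{ marked}}\theta_y.
\end{gather*}
Let $h_3(r)$ be the sum of $w_y+w_y'$ over the cops who will have met the robber by the end of (3b) if he chooses route $r$. By the claim and Markov's inequality, there is an opening after which the averages of $h$, $h_1$, $h_2$, $h_3$ are at most $C$, $CD$, $C\lambda^B\mu$, $C$, respectively. Fix such an opening.

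By Markov's inequality again, at least half of all $s_A$ are {\em light}, meaning that
\[
\EE_{s_V}h(s_A,s_V)\le C,\qquad h_1(s_A)\le CD,\qquad h_2(s_A)\le C\lambda^B\mu\le\mu^2.
\]
So at least $2^{N+2}$ classes $j$ contain a light element, and we pick one, $s_j$, in each. Let $\mathcal A_j$ consist of the sets $v(s_V)$ for which $h(s_j,s_V)$ is at most twice its average over $s_V$. Then $\nu_p(\mathcal A_j)\ge1/2$, and Lemma~\ref{lem:select} provides a sparse set $S^*_j$.

For a uniform route $r$, the probability that $S_j(r)\ne S_j^*$ for all these $j$ is at most $(1-2^{-N})^{2^{N+2}}\le e^{-4}$. So the robber can choose $r$ with $h_3(r)\le C$ and $S_j(r)=S_j^*$ for some $j$. He will use $s_A=s_j$.

In (3c) the marked cops choose their indices. Let $\omega(i)$ be the sum of $w_y\theta_y$, evaluated at $s_j$, over the marked cops with index $i$. This weighting has total at most $CD$ and is supported on at most $\mu^2$ elements. By the choice of $S_j^*$, there is a legal $s_V$ with $h(s_j,s_V)\le C$ and $\omega(v(s_V))\le 4p\cdot CD=4C$. The robber chooses it.

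A marked cop can match $V_\ell$ at the end only if her index lies in $v(s_V)$. So the marked cops contribute at most $4C$ to $\sum_{y\in Y}w_y$. The other terms of $\sum_{y\in Y}(w_y+w_y')$ have expected sum at most $h_3(r)+h(s_j,s_V)$ over his remaining choices for $Z_\ell$. Some outcome of these choices completes the required walk.
\end{proof}

\section{Constructing the Digraph}\label{sec:construction}

We first describe the register that is expensive to match. We need many ordered sets, any two of which list their common elements in nearly opposite orders. Families of permutations with no long common subsequence were studied by Beame, Blais, and Huynh-Ngoc~\cite{BBH09}; we use a different, algebraic family.

Let $u$ be an odd prime, and let $\mathcal P$ be the set of the $u^9$ polynomials of degree at most $2$ over $\FF_{u^3}$. For $\xi,\eta\in\FF_{u^3}$, the {\em plane} $(\xi,\eta)$ is the set of the $u^6$ polynomials $f\in\mathcal P$ with $f(\xi)=\eta$. Identify the additive group of $\FF_{u^3}$ with $\mathbb Z_u^3$. The {\em position} of $f$ in this plane is the pair formed by the first two coordinates of the derivative $f'(\xi)$. We number the positions $1,\dots,u^2$ lexicographically, using the representatives $0,\dots,u-1$. Each position holds $u^4$ members of the plane.

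\begin{lemma}\label{lem:planes}
Suppose that distinct polynomials $f_1,\dots,f_t$ lie in each of two distinct planes, and that their positions are nondecreasing in both. Then $t\le4u$.
\end{lemma}

\begin{proof}
Let the planes be $(\xi,\eta)$ and $(\xi',\eta')$. We may assume that $\xi\ne\xi'$, as otherwise they are disjoint. Every common member $f$ satisfies
\[
f'(\xi)+f'(\xi')=2(\eta-\eta')/(\xi-\xi'),
\]
so its two positions have a constant sum in $\mathbb Z_u^2$. For each $b$, the map $i\mapsto b-i \bmod u$ is strictly decreasing on each of two intervals that cover $\{0,\dots,u-1\}$. So the positions of the $f_i$ in the first plane have at most two first coordinates, and for each of these at most two second coordinates. A common member is determined by $f'(\xi)$, so each position holds at most $u$ of them.
\end{proof}

For each plane and position, identify the $u^4$ members with $\FF_{u^2}^2$. Given a plane and a {\em shape} $(b_1,b_2)\in\FF_{u^2}^2$, we build a tree directed away from its root. It has a path of length $2u^2$ starting at the root. The last $u^2$ vertices of this path are the {\em gates} $1,\dots,u^2$. Gate $j$ has $u^2$ further children, called {\em ports}, indexed by $b_3\in\FF_{u^2}$. Port $b_3$ {\em offers} the members of position $j$ that lie on the parabola $\{(s,b_1s^2+b_2s+b_3):s\in\FF_{u^2}\}$.

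Each member of the plane is offered by exactly one port of the tree. Two ports in trees with the same plane but different shapes offer at most two common members. The tree has at most $3u^4$ vertices.

\smallskip\noindent{\bf Parameters.} Fix $B$ and $F$ as in Lemma~\ref{lem:funnel}. Let $B'\ge B$ be a power of $4$ that is sufficiently large in terms of $B$, and let $J$ be a sufficiently large multiple of $4$. Choose a prime $u$ with $B^{J/4}\le u\le2B^{J/4}$. We use $9J/2$ labels:
\begin{itemize}
\item $J$ {\em levels} $\ell_1,\dots,\ell_J$, each in $[B]$;
\item $3J/2$ labels in $[B]$, which together encode a plane;
\item $J$ labels in $[B]$, which together encode a shape;
\item $J$ {\em padding labels} in $[B']$.
\end{itemize}
We take both encodings to be injective, as we may since $B^{3J/2}\le u^6$ and $B^J\le u^4$. Let $\sigma$ be the tuple of all labels other than the levels, and let $\Lambda$ be the number of joint values of all $9J/2$ labels.

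For $j=J,J-1,\dots,1$, let funnel $j$ be given by Lemma~\ref{lem:funnel} with $\mu_j=\Lambda^2\prod_{i>j}m_i$, and let $m_j$ be its value of $m$. Since $\mu_j\le m_{j+1}^2$ for $j<J$, we have
\begin{equation}\label{eq:tower}
\log^*m_1\le5J+\log^*(\Lambda^2)\le6J.
\end{equation}
Finally, let $m_0\ge m_1^3$ be any power of $4$, and put
\[
W=u^9\Lambda\,m_0m_1\cdots m_J .
\]
Note that $W\le m_0m_1^2$, so $48W\le m_0^2$.

\smallskip\noindent{\bf The digraph $G$.} The {\em home layer} consists of the $W$ tuples $(a,x_0,x_1,\dots,x_J)$. Here $a\in\mathcal P$, the register $x_0$ has order $\sqrt{m_0\Lambda}$, and $x_j$ has order $\sqrt{m_j}$ for $j\ge1$. A player who leaves the home layer passes through three phases and then returns to it.

{\em Phase A} has one round for each label. Suppose that the label has $M$ values and that $x_0$ currently has order $q$. We run a ladder whose first layer is the entire current layer. Its register replaces $x_0$, and all other registers are carried along. Then a step keyed by the last ladder vertex, with $d=4$, replaces that register by a new $x_0$ of order $q/\sqrt M$ and stores the label. Each round begins and ends with a layer of size $W$. At the end of the phase, $x_0$ has order $\sqrt{m_0}$.

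{\em Phase B} applies funnel $j$ to $(x_j,\ell_j)$, for $j=1,\dots,J$ in turn. This replaces $x_j$ and forgets $\ell_j$. The phase ends with the $W/B^J$ tuples $(a,x_0,\dots,x_J,\sigma)$.

{\em Phase C} makes each of these tuples the root of its own tree, with the plane and shape encoded in $\sigma$. From a port, a player returns to the home layer in one step. She chooses the new $a$ among the polynomials that the port offers. The new $x_0$ comes from a step keyed by the port itself. For $j\ge1$, the new $x_j$ comes from a step keyed by the old $x_j$, by $\sigma$, and by the number of the gate. In all of these steps $d=4$ suffices.

The trees have at most $3u^4W/B^J\le48W$ vertices in total. By Lemmas~\ref{lem:ladder} and~\ref{lem:funnel},
\begin{equation}\label{eq:size}
\size{V(G)}\le F'\,C^{J+\log^*W}\,W,
\end{equation}
where $F'$ depends only on $B$.

\section{Main Results}\label{sec:main}

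We now play the ordinary game on $G$ against $k$ cops, who start in the home layer. The {\em anchor} of a cop is the last home vertex that she has visited. When the robber is in the home layer, let
\[
\Phi_y=(1+u^5[a]_y)\prod_{j=1}^J\big(1+\sqrt{m_j}\,[x_j]_y\big),
\]
where the brackets compare his vertex with the anchor of $y$. Given a constant $C_0$, call the position {\em safe} if the robber is in the home layer, it is his turn, his vertex is not an anchor, and $\sum_y\Phi_y\le C_0^Jk$.

\begin{lemma}\label{lem:safe}
There are absolute constants $C_0,C_1\ge1$ such that, if $k\le\sqrt{uW}/C_1^J$, then from any safe position the robber can go once around $G$ and reach another safe position without being captured.
\end{lemma}

\begin{proof}
Let $\Psi=\sum_y\Phi_y$ at the start. The constants $C$ below do not depend on $C_0$ or $C_1$. We choose $C_0$ at the end of the proof, and then choose $C_1$ so that every quantity of the form $C^JC_0^Jk/\sqrt{uW}$ that occurs is less than $1/10$.

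\smallskip\noindent{\bf Shadows.} The {\em depth} of a vertex is its distance from the home layer. Every edge that does not enter the home layer increases depth by exactly $1$. Time $t$ is the moment after the robber's $t$th move and the cops' reply. The robber never pauses, so he has depth $t$ at time $t$ until he returns home.

A cop's {\em first lap} is her walk from her anchor at time $0$ until she next enters the home layer. Part of it may have taken place before time $0$. On any later lap, her depth at time $t$ is less than $t$. Her {\em shadow} at time $t$ is the vertex of depth $t$ on her first lap, provided that she has reached it by time $t$. Once this fails, it fails at all later times, and we let the shadow advance by an arbitrary fixed rule.

The shadows play the lockstep game on Phases A and B. If a cop captures the robber during these phases, then her shadow meets him. The same holds if she captures him in a tree, since she must then have reached its root in time. So until he returns home it suffices to avoid the shadows. In Phases A and B, brackets refer to shadows.

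\smallskip\noindent{\bf Phase A.} The robber walks uniformly at random. Consider a round with parameters $M$ and $q$, and a shadow that has not yet met him. By Lemmas~\ref{lem:key} and~\ref{lem:ladder}:
\begin{itemize}
\item she matches the label with probability at most $7/\sqrt M$;
\item she matches the new $x_0$ with probability at most $C\sqrt M/q$;
\item she matches the ladder register at some step, or matches both the label and the new $x_0$, with probability at most $1/q+(7/\sqrt M)(3\sqrt M/q)\le C/q$.
\end{itemize}
We multiply these bounds over the rounds. To meet him in some round, a shadow must match all earlier labels. So she meets him in Phase A with probability at most $C^J/\sqrt{m_0\Lambda}$. She can do so only if she matches $a,x_1,\dots,x_J$, and at most $\Psi/(u^5\sqrt{m_1\cdots m_J})$ shadows do. Since
\[
u^5\sqrt{\Lambda m_0m_1\cdots m_J}=\sqrt{uW},
\]
the expected number of shadows that meet him is at most $C^J\Psi/\sqrt{uW}$.

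Similarly, take any set of labels with $\Lambda'$ joint values. The probability that a shadow matches them all without meeting him is at most $C^J/\sqrt{\Lambda'}$. The probability that she also matches the final $x_0$ is at most $C^J/\sqrt{\Lambda'm_0}$.

Let $n_1$ be the number of shadows that match the plane, and $n_2$ the number that match both the plane and the shape. At the start of funnel $j$, define
\begin{align*}
X_j&=\sum_y[a]_y[\sigma]_y\prod_{i=0}^{j-1}[x_i]_y\,
\prod_{i=j}^J\frac{(1+\sqrt{m_i}\,[x_i]_y)(1+\sqrt B\,[\ell_i]_y)}{\sqrt{Bm_i}},\\
Y_j&=\sum_y[\sigma]_y\prod_{i=1}^J\big(1+\sqrt{m_i}\,[x_i]_y\big).
\end{align*}
The index $j=J+1$ refers to the end of Phase B. Expand the product over the levels in $X_1$ into $2^J$ terms, and apply the preceding bounds and Markov's inequality. We obtain a walk through Phase A on which no shadow meets the robber and
\begin{equation}\label{eq:A}
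X_1\le\frac{C^J\Psi}{\sqrt{uW}},\qquad
Y_1\le\frac{C^J\Psi}{(B')^{J/2}},\qquad
n_1\le\frac{C^Jk}{u^3},\qquad
n_2\le\frac{C^Jk}{u^5}.
\end{equation}

\smallskip\noindent{\bf Phase B.} We show inductively that the robber can pass through funnel $j$ so that
\begin{equation}\label{eq:B}
X_{j+1}\le CX_j<1\qquad\text{and}\qquad Y_{j+1}\le(1+F)Y_j.
\end{equation}
The bound $CX_j<1$ follows from \eqref{eq:A}, the earlier cases of \eqref{eq:B}, and the choice of $C_1$.

Let $w_y$ and $w_y'$ be the terms of $X_j$ and $Y_j$ that belong to $y$, with the factor for $i=j$ omitted. Every shadow with $w_y>0$ contributes at least $\prod_{i\ge j}(Bm_i)^{-1/2}$ to $X_j$. Since $X_j<1$, there are at most $\mu_j\sqrt{m_j}$ such shadows. So Lemma~\ref{lem:funnel} applies. It gives a walk for which the shadows that meet him in the funnel's registers have total $w$-weight at most $CX_j$ and total $w'$-weight at most $FY_j/\sqrt{m_j}$. This yields \eqref{eq:B}.

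A shadow that meets him in $G$ during this funnel matches all the other registers too, so she has $w_y\ge1$. Since $CX_j<1$, there is no such shadow.

\smallskip\noindent{\bf Phase C.} The robber picks a uniformly random member $f$ of his plane and walks to the port that offers it. He then returns home with $a=f$, making independent uniform choices in the keyed steps.

Let $t_j$ be the depth of gate $j$. If $f$ has position $j$, then he is at his port at time $t_j+1$ and is home at time $t_j+2$. The {\em candidates} of a cop are her anchor at time $t_j+1$ and, if she is then at a port, the out-neighbors of that port. Her new anchor is a candidate, and she can capture him on his return only at a candidate.

Let $E_y$ be the event that some candidate of $y$ has $a=f$. We claim that
\begin{equation}\label{eq:E}
\sum_y\Pr(E_y)\le\frac{5k}{u^5}+\frac{2n_1}{u^2}+n_2\le\frac{C^Jk}{u^5}.
\end{equation}

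Consider the walk that $y$ would take if the robber continued to the last gate. When $f$ has position $j$, her actual walk agrees with this one up to time $t_j$. Getting from the home layer to a gate takes more than $u^2$ moves. So during the times $t_1,\dots,t_{u^2}$ she has at most two anchors, and all the gates and ports that she occupies belong to one passage through one tree.

The probability that one of those anchors has $a=f$ is at most $2/u^6$. Otherwise, $E_y$ requires that at time $t_j$ she is at a port offering $f$ or at its gate. List the polynomials $f$ for which this holds in order of their positions $j$. Since she cannot move backwards, their positions in her plane are also nondecreasing. If her plane differs from his, then by Lemma~\ref{lem:planes} there are at most $4u$ of them, which contributes at most $4/u^5$.

If the planes agree, then her gate must have number $j$, so her depth at time $t_j$ is at least $t_j$. Thus she is on her first lap, and her shadow reached the root of her tree. In particular, she is counted by $n_1$. She occupies at most one port during the times $t_j$ and $t_j+1$, and it must offer $f$. Given the robber's port, $f$ is uniform among $u^2$ polynomials. So this has probability at most $2/u^2$, unless their shapes agree too, in which case she is counted by $n_2$. This proves \eqref{eq:E}.

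Let $\Pi_y$ be the maximum of $\prod_{i\ge1}(1+\sqrt{m_i}\,[x_i]_y)$ over the candidates of $y$, compared with the robber's new home vertex. Her new value of $\Phi_y$ is at most
\[
\widetilde\Phi_y=(1+u^5\mathbf 1_{E_y})\,\Pi_y.
\]

Condition on $f$, which determines $E_y$ and the candidates. By Lemma~\ref{lem:key}, we have $\EE\Pi_y\le C^J$ unless she is at a port with his $\sigma$ and his gate number. In that case her depth at time $t_j+1$ is $t_j+1$, so her shadow reached her root and matches $\sigma$. Her key for $x_i$ then equals his only if her shadow matches $x_i$. So $\EE\Pi_y$ is at most $C^J$ times her term in $Y_{J+1}$. By \eqref{eq:A}, \eqref{eq:B}, and \eqref{eq:E},
\[
\EE\sum_y\widetilde\Phi_y\le C^Jk+C^Ju^5Y_{J+1}\le C^Jk+\left(\frac{C B^{5/4}(1+F)}{\sqrt{B'}}\right)^{J}\Psi .
\]
For large $B'$, the last term is at most $\Psi/4\le C_0^Jk/4$. Choose $C_0$ so that the first term is also at most $C_0^Jk/4$. Then $\sum_y\widetilde\Phi_y\le C_0^Jk$ with probability at least $1/2$.

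It remains to check that the robber's new vertex is not a candidate. No cop is at his port. So, given $f$ and his new $x_1,\dots,x_J$, some candidate of $y$ has his new $x_0$ with probability at most $C/\sqrt{m_0\Lambda}$. If a candidate of $y$ agrees with him in all the other registers, then $\widetilde\Phi_y\ge u^5\sqrt{m_1\cdots m_J}$. Hence the probability that his new vertex is a candidate is at most
\[
\frac{C\,\EE\sum_y\widetilde\Phi_y}{\sqrt{uW}}<\frac1{10}.
\]
With positive probability, he is not captured and the new position is safe.
\end{proof}

\begin{theorem}\label{thm:main}
For every constant $K$ and all sufficiently large $n$, there is a strongly connected $n$-vertex digraph with cop number at least $K^{\log^* n}\sqrt n$.
\end{theorem}

\begin{proof}
We first extract a strongly connected digraph from $G$. Let $G'$ be a strong component of $G$ that no edge leaves. Every vertex of $G$ leads to a port and then to the home layer, so $G'$ contains vertices of both kinds. Place $k=\lfloor\sqrt{uW}/C_1^J\rfloor$ cops on one home vertex of $G'$. From any port there are at least two choices for each register, so some home vertex of $G'$ differs from theirs in every register. With the robber there and about to move, the position is safe. By Lemma~\ref{lem:safe}, no cop strategy captures him from this position.

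If $k$ cops could win on $G'$, then they could win from this position too, by first walking to their preferred starting vertices. Hence $c(G')>\sqrt{uW}/C_1^J$.

Now let $n$ be large, put $h=\log^*n$, and let $J$ be the largest multiple of $4$ with $J\le h/7$. By \eqref{eq:tower}, we have $m_1\le\log_2 n$. By \eqref{eq:size}, there is an absolute constant $C_2$ such that $\size{V(G)}\le n$ whenever $F'C_2^hW\le n$. Let $m_0$ be the largest power of $4$ for which the latter inequality holds. Then $m_0\ge m_1^3$ and $W\ge n/(4F'C_2^h)$. Since $\sqrt u\ge B^{J/8}\ge B^{h/56-1/2}$, we obtain
\[
c(G')\ge\frac{1}{2\sqrt{BF'}}\left(\frac{B^{1/56}}{C}\right)^{h}\sqrt n .
\]
The constant $C$ is absolute, so we may choose $B$ with $B^{1/56}\ge2CK$. The right side is then at least $K^h\sqrt n$ for large $n$.

Finally, bring the number of vertices up to exactly $n$ by joining new vertices to one vertex of $G'$ with edges in both directions. The digraph remains strongly connected. Its cop number does not decrease, since the robber can stay in $G'$ and treat a cop on a new vertex as standing on its neighbor.
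\end{proof}

\section{Undirected Graphs}\label{sec:undirected}

Theorem~\ref{thm:main} does not settle Meyniel's original conjecture. Directions enter our proof twice. They reduce Phases A and B to the lockstep game, and they stop a cop from returning to a gate that she has passed, which is what makes Lemma~\ref{lem:planes} useful. Kinnersley's simulation~\cite{Kin18} removes the directions while preserving the cop number, but it multiplies the number of vertices by a polynomial in the cop number, far more than we gain. The theorem does show that any proof of the conjecture must use the fact that edges can be traversed both ways.

\end{document}
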